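\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage{hyperref}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\BBir}{\operatorname{BBir}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Res}{\operatorname{R}}
\newcommand{\dv}{\operatorname{div}}
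\newcommand{\pr}{\operatorname{pr}}

\def \ge {\geqslant}
\def \le {\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\title{Jordan property for groups of birational permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every field $k$ we find the least dimension $\delta(k)$ of a smooth projective
variety with a $k$-point whose group of birational permutations is not Jordan.
In particular, we show that every integer greater than one occurs as $\delta(k)$ for some
algebraic extension $k$ of~$\QQ$. This answers questions of E.\,Yasinsky.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group $\Gamma$ is called \emph{Jordan} if for some constant $J$ each finite
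subgroup of $\Gamma$ has an abelian subgroup of index at most~$J$.
In characteristic zero, the automorphism group of a projective variety is always
Jordan (see~\cite[Theorem~1.6]{MengZhang}). The group $\Bir(X)$ of birational selfmaps
is Jordan if $X$ is non-uniruled or has vanishing irregularity
(see~\cite[Theorem~1.8]{PS} and~\cite{Birkar}), but it is not Jordan for the product
of a complex elliptic curve with $\PP^1$ (see~\cite{Zarhin}).

Over a non-closed field $k$ there is a natural group between $\Aut(X)$ and~$\Bir(X)$.
A selfmap $g\in\Bir(X)$ is a \emph{birational permutation} if $g$ and $g^{-1}$ are
defined at all $k$-points of $X$ (cf.~\cite{Cantat}). Such maps form a group~$\BBir(X)$;
for $k=\RR$ this is the group of birational diffeomorphisms. Let $\delta(k)$ be the least dimension
of a smooth projective variety $X$ over $k$ such that $X(k)\neq\varnothing$ and $\BBir(X)$ is not Jordan,
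with $\delta(k)=\infty$ if there are no such varieties. This invariant was introduced by
E.\,Yasinsky, who proved that $\delta(\RR)=4$. In~\cite[\S1.15]{Yasinsky} he asked for an arithmetic
condition on $k$ that makes $\BBir(X)$ Jordan for all $X$ of a given dimension.
He also asked what the possible values of $\delta(k)$ are, and whether the finite ones are bounded.
In this paper we answer these questions.

Let $A$ be an abelian variety over a field $k$ of characteristic zero.
A divisor $D$ on $A_{\bar k}$ defines the group $K(D)\subset A(\bar k)$ of translations that preserve
its linear equivalence class, and Mumford's commutator pairing $e^D$ on~$K(D)$.
Denote by $\Theta(A)$ the set of all roots of unity $e^D(P,Q)$, where $D$ is a divisor on $A_{\bar k}$,
and $P$ and $Q$ are torsion points in~\mbox{$A(k)\cap K(D)$}. Set
$$
\theta(k)=\min\big(\dim A+\varphi(m)\big),
$$
where $\varphi$ is the Euler function, and the minimum is over all pairs $(A,m)$ such that $\Theta(A)$
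has infinitely many elements of degree $m$ over~$k$. If there are no such pairs, set $\theta(k)=\infty$.
Our main result is as follows.

\begin{theorem}
\label{theorem:main}
Let $k$ be a field of characteristic zero which is neither algebraically closed nor real closed,
and let $d$ be a positive integer. Then the following conditions are equivalent:
\begin{itemize}
\item the group $\BBir(X)$ is Jordan for every smooth projective variety $X$ of dimension $d$ over $k$
with $X(k)\neq\varnothing$;

\item the group $\Bir(X)$ is Jordan for every variety $X$ of dimension $d$ over~$k$;

\item one has $d<\theta(k)$.
\end{itemize}
In particular, $\delta(k)=\theta(k)$.
\end{theorem}

For $d=2$, an arithmetic criterion for the second condition was found in~\cite[Theorem~A]{Yasinsky}.
Neither of the excluded classes of fields can be added to Theorem~\ref{theorem:main}: the first two
conditions differ for $k=\CC$ and~\mbox{$d=2$}, and also for $k=\RR$ and $d=3$
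(see~\cite[Theorem~B and Corollary~1.14]{Yasinsky}).

The varieties on which the value $\delta(k)$ is attained have a simple form.

\begin{proposition}[{cf. \cite{Zarhin} and \cite[Theorem~D]{Yasinsky}}]
\label{proposition:construction}
Let $k$ be as in Theorem~\ref{theorem:main}. Let $A$ be an abelian variety over $k$ such that
$\Theta(A)$ has infinitely many elements of degree $m$ over~$k$.
Then there is a smooth projective compactification $V$ of an algebraic torus over $k$ such that
$\dim V\le\varphi(m)$ and the group $\BBir(A\times V)$ is not Jordan.
\end{proposition}

The question about the values of $\delta(k)$ is settled by the next result.

\begin{theorem}
\label{theorem:values}
For every integer $d\ge 2$ there is an algebraic extension $k$ of $\QQ$ such that $\delta(k)=d$.
\end{theorem}

Finally, we compute $\delta(k)$ for all fields not covered by Theorem~\ref{theorem:main}.
Here the answer follows quickly from known results.

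\begin{proposition}
\label{proposition:other-fields}
The following assertions hold.
\begin{itemize}
\item[(i)] If $k$ is algebraically closed of characteristic zero, then~\mbox{$\delta(k)=\infty$}.

\item[(ii)] If $k$ is real closed, then $\delta(k)=4$.

\item[(iii)] Let $k$ have positive characteristic. Then $\delta(k)=1$ if $k$ contains infinitely many
roots of unity, $\delta(k)=3$ if $k$ is finite, and $\delta(k)=2$ otherwise.
\end{itemize}
\end{proposition}

Section~\ref{section:preliminaries} collects auxiliary facts.
In Section~\ref{section:RC} we obtain two boundedness results for rationally connected varieties.
Section~\ref{section:construction} contains the proof of Proposition~\ref{proposition:construction},
and Section~\ref{section:proof} contains the proof of Theorem~\ref{theorem:main}.
Theorem~\ref{theorem:values} is proved in Section~\ref{section:values}, and
Proposition~\ref{proposition:other-fields} is proved in Section~\ref{section:other-fields}.

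\smallskip
Our conventions are as follows. Varieties are geometrically integral, and maps are defined over
the ground field. Rational connectedness and uniruledness are meant over its algebraic closure.
Outside Section~\ref{section:other-fields} all fields have characteristic zero.
We write $\mu_r$ for the group of $r$-th roots of unity in $\bar k$, and $\Phi_m$ for the $m$-th cyclotomic polynomial.
By $\Res_{l/k}$ we denote the Weil restriction, and by $t_P$ the translation by a point $P$
of an abelian variety.

\section{Preliminaries}
\label{section:preliminaries}

In this section we recall some facts about abelian varieties and finite groups of birational selfmaps.

Let $A$ be an abelian variety over $k$, and let $D$ be a divisor on~$A_{\bar k}$.
For $P\in K(D)$ choose a rational function $f_P$ with $\dv f_P=t_P^*D-D$. Then for $P,Q\in K(D)$ the function
\begin{equation}
\label{eq:pairing}
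e^D(P,Q)=\frac{t_Q^*f_P\cdot f_Q}{t_P^*f_Q\cdot f_P}
\end{equation}
is a constant. The pairing $e^D$ is bimultiplicative, is multiplicative in $D$, and is compatible with the Galois action.
Both $K(D)$ and $e^D$ depend only on the class of $D$ in the N\'eron--Severi group $\NS(A_{\bar k})$.
The restriction of $e^{nD}$ to the $n$-torsion subgroup is, up to inversion, the Weil pairing associated with~$D$.
For all this see~\cite[\S23]{Mumford}. Note that the set $\Theta(A)$ is closed under taking powers.

\begin{lemma}
\label{lemma:forms}
Let $l$ be a field which is not algebraically closed. Then for every $n$ there is a homogeneous
polynomial of positive degree in $n$ variables over $l$ whose only zero in $l^n$ is the origin.
\end{lemma}
\begin{proof}
Homogenizing a non-constant polynomial without roots in $l$, we get such a form $q_2$ for $n=2$.
Now set $q_{n+1}=q_2\big(q_n,x_{n+1}^{\deg q_n}\big)$.
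\end{proof}

\begin{lemma}
\label{lemma:Teichmuller}
Let $r$ be a power of a prime $p$, and let $M$ be a positive integer. Suppose that $a^M\equiv 1\pmod r$.
Then $a$ is congruent modulo $r/\gcd(r,M)$ to a root of unity in~$\ZZ_p$.
\end{lemma}
\begin{proof}
We may assume that $r>2$. Write $a=\omega u$, where $\omega\in\ZZ_p$ is a root of unity, and $u$ is congruent to $1$
modulo $p$ (modulo $4$ if $p=2$). Then $\omega^M=1$ and $u^M\equiv 1\pmod r$.
It remains to notice that $u^M-1$ and $M(u-1)$ have the same $p$-adic valuation.
\end{proof}

\begin{theorem}
\label{theorem:Guld}
For every variety $X$ there are constants $I$ and $R$ with the following properties.
Each finite subgroup of $\Bir(X)$ contains a subgroup of index at most $I$ which is nilpotent of class at most~$2$.
Each finite abelian subgroup of $\Bir(X)$ is generated by $R$ elements.
\end{theorem}

The first assertion is the main result of~\cite{Guld}. The second one follows from~\cite{PS} and~\cite{Birkar};
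see also~\cite[\S3]{LMZ}.

We will say that two elements $x$ and $y$ of a group form a \emph{Heisenberg pair of level $r$}
if they have finite order, and their commutator $z=[x,y]$ has order $r$ and commutes with $x$ and~$y$.
In this case $x$ and $y$ generate a finite group, and $[x^i,y^j]=z^{ij}$.

\begin{lemma}
\label{lemma:pairs}
A subgroup $\Gamma\subset\Bir(X)$ is not Jordan if and only if it contains Heisenberg pairs of arbitrarily large level.
\end{lemma}
\begin{proof}
Let $(x,y)$ be a Heisenberg pair. If $\langle x,y\rangle$ has an abelian subgroup of index at most $J$,
then $x^{J!}$ and $y^{J!}$ commute, so that the level divides~$(J!)^2$.

Conversely, suppose that the levels of all Heisenberg pairs in $\Gamma$ divide some number~$E$.
By Theorem~\ref{theorem:Guld} it is enough to find an abelian subgroup of bounded index in a finite
group $G\subset\Gamma$ of nilpotency class at most~$2$. The group $[G,G]$ is central and has exponent dividing~$E$.
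Let $B\subset G$ be a maximal abelian subgroup. It coincides with its centralizer,
which is the kernel of the commutator homomorphism
$$
G\to\operatorname{Hom}(B,[G,G]).
$$
Both $B$ and $[G,G]$ are generated by $R$ elements. Hence the index of $B$ is at most~$E^{R^2}$.
\end{proof}

The next result is obtained by Yu.\,Prokhorov and C.\,Shramov in the course of the proof
of~\cite[Theorem~1.8]{PS}. We recall how it is derived.

\begin{theorem}[{see \cite[\S\S4--5]{PS}, cf. \cite[\S3]{LMZ}}]
\label{theorem:non-uniruled}
Every non-uniruled variety over $k$ has a projective birational model $Z$ with the following property.
There are an abelian variety $A$ over $k$ acting faithfully on $Z$, and a positive integer $c$, such that
$g^c\in A(k)$ for every element $g\in\Bir(Z)$ of finite order. One has $\dim A\le\dim Z$.
\end{theorem}
\begin{proof}
Take for $Z$ a quasi-minimal model, see~\cite[Lemma~4.4]{PS}. Its birational selfmaps are isomorphisms in
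codimension one by~\cite[Proposition~4.6]{PS}, and so they act on the finitely generated group of Weil divisors
modulo algebraic equivalence. The orders of periodic automorphisms of this group are bounded.
Thus a fixed power of $g$ preserves the class of an ample divisor, and therefore is biregular.
The automorphisms preserving this class form an algebraic group. Its identity component $A$ is an abelian
variety, because $Z$ is not uniruled. The last assertion holds since a faithful action of an abelian variety has
finite stabilizers.
\end{proof}

\section{Rationally connected varieties}
\label{section:RC}

In this section we draw two arithmetic consequences from the boundedness of Fano varieties.
The reduction to Fano varieties follows the approach of~\cite{PS}.

\begin{lemma}
\label{lemma:Fano}
For every $s$ there is a positive integer $b=b(s)$ such that for every terminal Fano variety $F$ of dimension
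at most $s$ over a field $K$ the following assertions hold.
\begin{itemize}
\item[(i)] The kernel of the map $\Br(K)\to\Br(K(F))$ is annihilated by~$b$.

\item[(ii)] For every $w\in\Aut(F)$ of finite order, $w^b$ is a $K$-point of an algebraic torus of dimension
at most $s$ defined over~$K$.
\end{itemize}
\end{lemma}
\begin{proof}
By~\cite[Theorem~1.1]{Birkar}, the varieties $F_{\bar K}$ form a bounded family.
Thus a fixed multiple of the anticanonical class embeds $F$ into a projective space over $K$, and
only finitely many Hilbert polynomials occur.

A general linear section gives an effective zero-cycle of bounded positive degree on the smooth locus of~$F$.
A class in $\Br(K)$ that vanishes at the generic point of $F$ vanishes on the smooth locus,
and hence at every point of this cycle. Taking corestrictions, we obtain~(i).

The automorphism group scheme of $F$ is the stabilizer of a point of a Hilbert scheme in a projective linear group.
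So it is a linear algebraic group with a bounded number of geometric components.
Therefore, for a suitable $b$ the element $w^b$ is a semi-simple $K$-point of its identity component.
Such a point lies in a maximal torus defined over $K$, namely, in any maximal $K$-torus of its connected centralizer.
This torus acts faithfully on $F$, and so its dimension is at most~$s$.
\end{proof}

\begin{lemma}
\label{lemma:tower}
Let $Y$ be a rationally connected variety of dimension $s$ over $K$, and let $w\in\Bir(Y)$ have finite order.
Then there is a chain of $w$-invariant fields
$$
K=K_0\subset K_1\subset\ldots\subset K_n=K(Y),\quad n\le s,
$$
such that $K_i$ is the function field of a terminal Fano variety $F_i$ over $K_{i-1}$, and every power of $w$
which is trivial on $K_{i-1}$ acts biregularly on~$F_i$.
\end{lemma}
\begin{proof}
We may assume that $s>0$, that $Y$ is smooth and projective, and that $w$ is biregular.
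Since $Y$ is uniruled, the $\langle w\rangle$-equivariant Minimal Model Program over $K$ ends with
a Mori fiber space~\mbox{$Y'\to B$}, see~\cite[Corollary~1.3.3]{BCHM}. Its generic fiber is a terminal
Fano variety over~$K(B)$. The base $B$ is rationally connected and has smaller dimension, so we can proceed by induction.
\end{proof}

Applying Lemma~\ref{lemma:Fano}(i) to each step of this chain, we get

\begin{corollary}
\label{corollary:Brauer}
Let $Y$ be a rationally connected variety of dimension $s$ over~$K$. Then the kernel of the map
$\Br(K)\to\Br(K(Y))$ is annihilated by~$b(s)^s$.
\end{corollary}

In the next lemma we use the standard way to estimate torsion of tori via their character lattices,
cf.~\cite{Serre}.

\begin{lemma}
\label{lemma:cyclotomic}
For all positive integers $s$ and $C$ there is a constant $C'$ with the following property.
Let $k\subset K$ be fields such that $k$ is algebraically closed in~$K$. Let $Y$ be a rationally connected
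variety of dimension $s$ over $K$, and let $w\in\Bir(Y)$ have prime power order~\mbox{$r\ge C'$}.
Then $r$ has a divisor $\rho\ge C$ such that
$$
\varphi\big([k(\mu_\rho):k]\big)\le s.
$$
\end{lemma}
\begin{proof}
Consider the chain given by Lemma~\ref{lemma:tower}. For some $i$, a power of $w$ induces an automorphism
of $F_i$ over $K_{i-1}$ whose order is at least~$r^{1/s}$. By Lemma~\ref{lemma:Fano}(ii) there is a torus $T$ of
dimension at most $s$ over $K_{i-1}$ with a $K_{i-1}$-point of order $r_1$, where $r_1$ divides $r$
and~\mbox{$r_1\ge r^{1/s}/b$}.

Let $\Lambda$ be the character lattice of $T$, and let $\mathcal G$ be the absolute Galois group of~$K_{i-1}$.
Evaluation at the above point is a $\mathcal G$-equivariant surjection $\Lambda\to\mu_{r_1}$.
The field $k$ is algebraically closed in $K_{i-1}$, so $\mathcal G$ maps onto $\Gal(k(\mu_{r_1})/k)$.
Let $M$ be a common multiple of the orders of all periodic elements of~$\GL_s(\ZZ)$,
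and set $r_2=r_1/\gcd(r_1,M)$. Since $\mathcal G$ acts on $\Lambda$ through a finite group,
Lemma~\ref{lemma:Teichmuller} shows that $\Gal(k(\mu_{r_2})/k)$ is cyclic.

Choose $\sigma\in\mathcal G$ that maps to its generator, and suppose that $\sigma$ raises the elements
of $\mu_{r_2}$ to the power~$a$. The characteristic polynomial of $\sigma$ on $\Lambda$
is a product of at most $s$ polynomials $\Phi_m$ with $\varphi(m)\le s$, and its value at $a$ is divisible
by~$r_2$. Hence one of the numbers $\Phi_m(a)$ is divisible by a divisor $\rho$ of $r_2$ with $\rho\ge r_2^{1/s}$.
Then $a^m\equiv 1\pmod\rho$, and so $[k(\mu_\rho):k]$ divides~$m$.
It remains to observe that $\rho$ tends to infinity together with~$r$.
\end{proof}

\section{Abelian varieties and tori}
\label{section:construction}

In this section we prove Proposition~\ref{proposition:construction}.
As in Yu.\,Zarhin's construction~\cite{Zarhin}, we lift translations of $A$ using the functions $f_P$
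from~\eqref{eq:pairing}. To get birational permutations, we need these functions to have neither zeros nor poles
at $k$-points. The next lemma achieves this at the cost of multiplying all divisor classes by one fixed number.

\begin{lemma}
\label{lemma:divisors}
Let $k$ be as in Theorem~\ref{theorem:main}, and let $A$ be an abelian variety over~$k$.
Then there are a finite Galois extension $l_0$ of $k$ containing $\Theta(A)$ and a positive integer $N$ with the following
property. For every class $L\in\NS(A_{\bar k})$, the class $NL$ is represented by a divisor $D$ on $A_{l_0}$
such that $[-1]^*D=D$ and the support of $D$ is disjoint from~$A(k)$.
\end{lemma}
\begin{proof}
Choose very ample divisors $H_1,\ldots,H_n$ that generate $\NS(A_{\bar k})$, and a finite Galois
extension $l_0$ over which they are defined. Every element of $\Theta(A)$ is fixed by
$\Gal(\bar k/l_0)$, so that $\Theta(A)\subset l_0$.

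By the Artin--Schreier theorem the field $l_0$ is not algebraically closed.
Embed $A_{l_0}$ into a projective space by $|H_j|$ and apply Lemma~\ref{lemma:forms}.
This gives an effective divisor $D_j\in |d_jH_j|$ without $l_0$-points.
Passing to multiples, we may assume that all $d_j$ are equal to one number~$d$.
Set~\mbox{$N=2d$}. For $L=\sum c_jH_j$ one can take
$$
D=\sum c_j\big(D_j+[-1]^*D_j\big). \qedhere
$$
\end{proof}

To make the lifts periodic we use the symmetrization from~\cite[Proposition~2.6]{Yasinsky}.

\begin{lemma}
\label{lemma:functions}
Let $D$ be a divisor on $A_{l_0}$ with $[-1]^*D=D$, and let $P\in A(k)\cap K(D)$ be a point of order~$n$.
Then there is a function $h_P\in l_0(A)$ such that
$$
\dv h_P=2\big(t_P^*D-D\big),\qquad \prod_{i=0}^{n-1}t_{iP}^*h_P=1.
$$
\end{lemma}
\begin{proof}
The divisor $t_P^*D-D$ is principal over $\bar k$, and hence it is the divisor of some function $f\in l_0(A)$.
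The product $\prod_{i=0}^{n-1}t_{iP}^*f$ is a constant~$\gamma$. Since $D$ is symmetric, the function
$f'(a)=f(-a-P)$ has divisor $D-t_P^*D$. The corresponding product for $f'$ also equals~$\gamma$.
Thus we can set $h_P=f/f'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:construction}]
Let $l_0$ and $N$ be given by Lemma~\ref{lemma:divisors}.

We start with the choice of the torus. Taking powers of the given elements of $\Theta(A)$, we obtain elements
of unbounded prime power orders whose degrees divide~$m$. Raise them to the power $m$, and discard those of
order at most~$2$. Let $\zeta$ be one of the resulting elements, and let its order $r$ be a power of~$p$.
By Lemma~\ref{lemma:Teichmuller} the Galois group of $k(\zeta)$ over $k$ acts on $\zeta$ through the group of roots of
unity in $\ZZ_p$, which is cyclic and embeds into $(\ZZ/r\ZZ)^*$. There are only finitely many fields
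between $k$ and~$l_0$. Therefore, we find a cyclic extension $l\subset l_0$ of $k$ of degree $m'$ dividing~$m$,
a generator $\sigma$ of $\Gal(l/k)$, and an infinite subset $\Xi\subset\Theta(A)\cap l$, such that
every $\zeta\in\Xi$ has order a power of some prime $p=p(\zeta)$ and satisfies
$$
\sigma(\zeta)=\zeta^{\omega},
$$
where $\omega=\omega(\zeta)$ is a primitive $m'$-th root of unity in~$\ZZ_p$.

Write $t^{m'}-1=\Phi_{m'}(t)\Psi(t)$. The image $T$ of the endomorphism $\Psi(\sigma)$ of $\Res_{l/k}\Gm$ is
a torus over $k$ of dimension $\varphi(m')\le\varphi(m)$. Let
$$
\tau\colon\Res_{l_0/k}\Gm\longrightarrow T
$$
be the composition of the norm from $l_0$ to $l$ with~$\Psi(\sigma)$. For $\zeta\in\Xi$ one has
$$
\tau(\zeta)=\zeta^{[l_0:l]\Psi(\omega)}\in T(k)\subset l^*.
$$
Since $\Phi_{m'}'(\omega)\Psi(\omega)=m'\omega^{m'-1}$, the number $\Psi(\omega)$ divides $m'$ in~$\ZZ_p$.
Hence the orders of the elements $\tau(\zeta)$, $\zeta\in\Xi$, are unbounded.
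Let $V$ be a smooth projective $T$-equivariant compactification of $T$ over $k$; it exists by~\cite{CTHS}.
Set $X=A\times V$.

Now take $\zeta\in\Xi$, and write $\zeta=e^L(P,Q)$ for a divisor $L$ on $A_{\bar k}$ and torsion points
$P,Q\in A(k)\cap K(L)$. Let $D$ be the divisor in the class $NL$ given by Lemma~\ref{lemma:divisors}.
Then $P,Q\in K(D)$; let $h_P$ and $h_Q$ be given by Lemma~\ref{lemma:functions}.
The set $A(k)$ is invariant under $t_P$ and $t_Q$, and is pointwise fixed by the Galois group. So the divisors
of $h_P$ and $h_Q$, as well as their Galois conjugates, avoid~$A(k)$. Thus there is an open subset $W\subset A$
containing $A(k)$ such that $h_P$ and $h_Q$ are invertible on~$W_{l_0}$. We regard them as morphisms
$W\to\Res_{l_0/k}\Gm$ over~$k$. Define selfmaps of $X$ by
\begin{align*}
x(a,v)&=\big(a+P,\ \tau(h_P(a))\cdot v\big),\\
y(a,v)&=\big(a+Q,\ \tau(h_Q(a))\cdot v\big).
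\end{align*}
They are regular on $W\times V$, and have finite order by Lemma~\ref{lemma:functions}.
Hence $x,y\in\BBir(X)$.

By~\eqref{eq:pairing}, the commutator of $x$ and $y$ is trivial on the first factor, and acts on the second one
by the element
$$
\tau\big(e^{2D}(P,Q)\big)^{\pm 1}=\tau(\zeta)^{\pm 2N}\in T(k).
$$
In particular, it commutes with $x$ and~$y$. The number $N$ does not depend on $\zeta$, so $\BBir(X)$ contains
Heisenberg pairs of arbitrarily large level. By Lemma~\ref{lemma:pairs} this group is not Jordan.
\end{proof}

\section{Proof of the main result}
\label{section:proof}

In this section we prove Theorem~\ref{theorem:main}. First we show that the commutator of a Heisenberg
pair is detected, up to a bounded power, by a commutator pairing on an abelian variety.

\begin{lemma}
\label{lemma:commutator}
Let $\phi\colon X\dasharrow Z$ be a dominant map over $k$ whose generic fiber is a rationally connected
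variety of dimension~$s$. Let $A$ be an abelian variety acting faithfully on~$Z$. Let $(x,y)$ be a Heisenberg pair of level $r$
in $\Bir(X)$, and suppose that $x$ and $y$ descend via $\phi$ to elements $P$ and $Q$ of~$A(k)$.
Then $\Theta(A)$ contains an element of order $r/\gcd(r,B)$, where $B=b(s)^s$.
\end{lemma}
\begin{proof}
We have to find a suitable divisor on $A_{\bar k}$, so we extend scalars to~$\bar k$.
Set $z=[x,y]$ and $G=\langle x,y\rangle/\langle z\rangle$. The element $z$ acts trivially on $Z$, and
the abelian group $G$ acts on $Z$ and on~$A$. Choose a faithful character
$\chi\colon\langle z\rangle\to\bar k^*$. Applying $\chi$ to a $2$-cocycle of the central extension $\langle x,y\rangle$ of~$G$,
we get a cocycle $\alpha$ with values in $\bar k^*$ such that $\alpha(x,y)/\alpha(y,x)$ has order~$r$.

Let $U$ be a faithful linear representation of~$G$. Then $G$ acts faithfully on both of the fields
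$$
E=\bar k(Z\times U)\subset E'=\bar k(X\times U)^{\langle z\rangle}.
$$
Denote their subfields of $G$-invariants by $K$ and $K'$, respectively. One has $E'=E\otimes_KK'$.
So $K'$ is the function field of a variety over $K$ which over $E$ becomes birational
to the quotient of the generic fiber of $X\times U\dasharrow Z\times U$ by~$\langle z\rangle$.
This variety is rationally connected and has dimension~$s$.

There is a non-zero function $f\in\bar k(X)$ on which $z$ acts by multiplication by~$\chi(z)$.
For a lift $\tilde g\in\langle x,y\rangle$ of $g\in G$ the ratio $\tilde g(f)/f$ is $z$-invariant,
and these ratios form a cochain with coboundary~$\alpha$. Thus the class of $\alpha$ lies in the kernel of the map
$$
\Br(K)\supset H^2(G,E^*)\longrightarrow H^2(G,E'^*)\subset\Br(K').
$$
By Corollary~\ref{corollary:Brauer}, the cocycle $\alpha^B$ is the coboundary of a cochain with values in~$E^*$.
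Pull this cochain back by the $G$-equivariant morphism
$$
A\times U\to Z\times U,\qquad (a,u)\mapsto(a\cdot z_0,u),
$$
where $z_0\in Z$ is a general point. We obtain non-zero rational functions $\beta_g$, $g\in G$,
on $A\times U$ with coboundary~$\alpha^B$. Since $G$ is abelian, after reindexing we may assume that it acts on functions
by pull-backs. Then
$$
\xi=\frac{y^*\beta_x\cdot\beta_y}{x^*\beta_y\cdot\beta_x}
$$
is a root of unity of order $r/\gcd(r,B)$.

The divisors $\dv\beta_g$ form a $1$-cocycle with values in the group of divisors on $A\times U$.
The latter is a permutation $G$-module, and so its first cohomology vanishes. Therefore,
$\dv\beta_g=g^*D'-D'$ for some divisor~$D'$. Write $D'=\pr^*D+\dv\psi$, where $\pr\colon A\times U\to A$ is the projection.
Replacing $\beta_g$ by $\beta_g\psi/g^*\psi$ does not change $\xi$, and after this replacement one has
$$
\dv\beta_x=\pr^*(t_P^*D-D),\qquad \dv\beta_y=\pr^*(t_Q^*D-D).
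$$
Hence $\beta_x$ and $\beta_y$ are constant along general fibers of $\pr$, that is, they come from~$A$.
This means that $P,Q\in K(D)$, and $\xi=e^D(P,Q)$ by~\eqref{eq:pairing}.
\end{proof}

\begin{proposition}
\label{proposition:lower-bound}
Let $X$ be a variety over a field $k$ of characteristic zero. If the group $\Bir(X)$ is not Jordan,
then $\dim X\ge\theta(k)$.
\end{proposition}
\begin{proof}
Let $\phi\colon X\dasharrow Z$ be the maximal rationally connected fibration. It is defined over $k$,
is equivariant with respect to $\Bir(X)$, and has a non-uniruled base; see~\cite[\S\,IV.5]{Kollar} and~\cite[Corollary~1.4]{GHS}.
Choose the model $Z$, the abelian variety $A$, and the number $c$ as in Theorem~\ref{theorem:non-uniruled}.
Set $s=\dim X-\dim Z$.

By Lemma~\ref{lemma:pairs} the group $\Bir(X)$ contains Heisenberg pairs $(x,y)$ of unbounded levels.
Replacing $x$ by its power, we may assume that these levels are prime powers. Next, replace $(x,y)$ by $(x^c,y^c)$.
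We get Heisenberg pairs of unbounded prime power levels $r$ whose elements descend to~$A(k)$.
Their commutators are birational selfmaps of order $r$ of the generic fiber of~$\phi$; in particular, $s\ge 1$.

Apply Lemma~\ref{lemma:cyclotomic} with $K=k(Z)$. For all large $r$ in our sequence it provides a divisor $\rho$ of $r$ such that
$\varphi([k(\mu_\rho):k])\le s$, and $\rho$ tends to infinity with~$r$.
On the other hand, by Lemma~\ref{lemma:commutator} the set $\Theta(A)$ contains an element of order $r/\gcd(r,B)$.
A suitable power of this element has order
$$
\min\big(\rho,\ r/\gcd(r,B)\big),
$$
and its degree $m$ over $k$ satisfies $\varphi(m)\le s$. There are finitely many such numbers $m$,
so $\Theta(A)$ has infinitely many elements of one of these degrees. For this $m$ we obtain
$$
\theta(k)\le\dim A+\varphi(m)\le\dim Z+s=\dim X. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
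The third condition implies the second by Proposition~\ref{proposition:lower-bound}, and the second obviously
implies the first. Suppose that $d\ge\theta(k)$. Then Proposition~\ref{proposition:construction} gives a smooth projective
variety $X$ of dimension at most $d$ with a $k$-point and with a non-Jordan group $\BBir(X)$.
This group embeds into $\BBir(X\times\PP^{d-\dim X})$, so the first condition fails.
\end{proof}

\begin{remark}
If $k$ contains $\overline{\QQ}$ and is not algebraically closed, then $\delta(k)=2$: one can take for $A$ any elliptic
curve defined over~$\overline{\QQ}$. For $k=\RR(t)$ one has $\delta(k)=3$. Indeed, $\Theta(E)\subset\{\pm 1\}$
for every elliptic curve $E$ over $\RR(t)$, because $\NS(E_{\bar k})$ is generated by a divisor defined over~$k$.
On the other hand, if $A$ comes from the Weil restriction to $\RR$ of a complex elliptic curve,
then $\Theta(A)$ contains all roots of unity, and we can take $m=2$. By Proposition~\ref{proposition:other-fields}(ii),
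the value of $\delta$ equals $4$ both for $\RR$ and for a real closure of $\RR(t)$.
Thus $\delta$ is not monotone under field extensions.
\end{remark}

\section{Fields of algebraic numbers}
\label{section:values}

In this section we prove Theorem~\ref{theorem:values}. We need the following theorem of K.\,Ribet;
it was applied to the Jordan property for surfaces in~\cite[Example~1.5]{Yasinsky}.

\begin{theorem}[{see \cite[Theorem~1]{Ribet}}]
\label{theorem:Ribet}
An abelian variety over a number field $K$ has only finitely many torsion points over the field obtained from
$K$ by adjoining all roots of unity.
\end{theorem}

Fix a positive integer~$g$. There exist a principally polarized abelian variety $A$ of dimension $g$ over $\QQ$
and a prime $\ell$ such that the image of the Galois representation on the $\ell$-adic Tate module of $A$ is
open in $\GSp_{2g}(\ZZ_\ell)$. For instance, a suitable hyperelliptic Jacobian will do, see~\cite{Hall} and the appendix therein.
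Let $k$ be the field generated by the coordinates of all points of $A(\overline{\QQ})$ of $\ell$-power order.
It contains all roots of unity of $\ell$-power order.

\begin{lemma}
\label{lemma:roots}
A finite extension $k_1$ of $k$ contains only finitely many roots of unity of order coprime to~$\ell$.
\end{lemma}
\begin{proof}
Write $k_1=kK_1$ for a number field~$K_1$. A prime that ramifies in $k_1$ either equals $\ell$,
or is a prime of bad reduction of $A$, or ramifies in~$K_1$. Hence $\mu_p\subset k_1$ for only finitely many primes~$p$.
Furthermore, the group $\Gal(k_1/K_1)$ has an open pro-$\ell$ subgroup.
So for $p\neq\ell$ the field $k_1$ cannot contain all roots of unity of $p$-power order.
\end{proof}

\begin{lemma}
\label{lemma:small-dimension}
Let $B$ be an abelian variety over $k$ with $\dim B<g$. Then the set $\Theta(B)$ is finite.
\end{lemma}
\begin{proof}
Suppose that $\Theta(B)$ is infinite. As we saw in the proof of Lemma~\ref{lemma:divisors},
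it is contained in a finite extension of~$k$. By Lemma~\ref{lemma:roots} it has elements of arbitrarily large
$\ell$-power order. The order of $e^D(P,Q)$ divides the order of $P$, so $B(k)$ has infinitely many points of
$\ell$-power order. Equivalently, the subspace $W$ of $\Gal(\bar k/k)$-invariants in the rational
$\ell$-adic Tate module of $B$ is non-zero.

Choose a model of $B$ over a number field $K\subset k$. Then $W$ is a continuous representation of $\Gal(k/K)$ of dimension less than~$2g$.
Let $K_\infty\subset k$ be obtained from $K$ by adjoining all roots of unity of $\ell$-power order.
The group $\Gal(k/K_\infty)$ is open in $\Sp_{2g}(\ZZ_\ell)$, and the Lie algebra $\mathfrak{sp}_{2g}$ has no
non-trivial representations of dimension less than~$2g$. Thus an open subgroup of $\Gal(k/K_\infty)$ acts trivially on~$W$.
Therefore, $B$ has infinitely many torsion points over a finite extension of~$K_\infty$.
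Such an extension has the form $K'K_\infty$ for a number field $K'$, and we get a contradiction with Theorem~\ref{theorem:Ribet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:values}]
Take the above field $k$ for $g=d-1$. It is not real closed since it contains non-real roots of unity,
and it is not algebraically closed by Lemma~\ref{lemma:roots}. So $\delta(k)=\theta(k)$ by Theorem~\ref{theorem:main}.
The Weil pairing of a principal polarization is perfect. Hence $\Theta(A_k)$ contains all roots of unity of $\ell$-power order,
and they have degree $1$ over~$k$. This gives $\theta(k)\le g+1$. The opposite inequality follows from
Lemma~\ref{lemma:small-dimension}.
\end{proof}

\section{Other fields}
\label{section:other-fields}

In this section we prove Proposition~\ref{proposition:other-fields}. We begin by transferring the
results of~\cite{Yasinsky} from $\RR$ to an arbitrary real closed field.

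\begin{lemma}[{cf. \cite[Corollary~1.14 and Theorem~D]{Yasinsky}}]
\label{lemma:real-closed}
If $k$ is a real closed field, then $\delta(k)=4$.
\end{lemma}
\begin{proof}
Consider the smooth subvarieties of $\PP^n$ given by a fixed number of equations of fixed degrees.
A birational permutation of such a variety $X$ can be described by finitely many tuples of forms,
such that at every rational point of $X$ at least one of these tuples does not vanish.
Fix a finite group $G$, and bound the number and the degrees of these forms. Then the existence of an embedding
$G\subset\BBir(X)$ becomes a first order condition on the coefficients of the equations of~$X$.
By Tarski's principle the same first order sentences hold in $k$ and in $\RR$, see~\cite[\S5.2]{BCR}.

Let $E$ be an elliptic curve over $\QQ(\sqrt{-1})$, and let $X$ be the Weil restriction of $E\times\PP^1$ to~$\QQ$.
According to~\cite[Theorem~D]{Yasinsky}, the group $\BBir(X_{\RR})$ is not Jordan.
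Each of its finite subgroups embeds into $\BBir(X_k)$, so that $\delta(k)\le 4$.

Now let $X$ be a smooth projective threefold over $k$ with a $k$-point. Every finite subgroup $G\subset\BBir(X)$
embeds into $\BBir(X')$, where $X'$ is a smooth real threefold with a real point, given in the same projective space by equations
of the same number and degrees as~$X$. Since $X'(\RR)$ is Zariski dense in $X'$, the group $G$ acts faithfully on it by
diffeomorphisms. The closed three-dimensional manifolds $X'(\RR)$ have finitely many topological types
by~\cite[\S9.3]{BCR}, and hence finitely many smooth types. The diffeomorphism group of each of them is Jordan
by~\cite[Theorem~1]{Zimmermann}. Thus $\BBir(X)$ is Jordan. The case of curves and surfaces follows by taking
products with projective spaces.
\end{proof}

\begin{lemma}
\label{lemma:unipotent}
The group of upper unitriangular $3\times 3$ matrices over $\FF_p[t]$ is not Jordan.
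\end{lemma}
\begin{proof}
Let $W_n$ be the space of polynomials of degree less than~$n$. The matrices whose entries $a$ and $b$ next to the diagonal
lie in $W_n$, and whose corner entry lies in $W_{2n}$, form a finite group. Two of them commute if and only if $ab'=a'b$.
So the image of an abelian subgroup in $W_n\times W_n$ lies on a line over $\FF_p(t)$, and has at most $p^n$ elements.
Hence the index of this subgroup is at least~$p^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:other-fields}]
Over an algebraically closed field one has $\BBir(X)=\Aut(X)$, so (i) follows from~\cite[Theorem~1.6]{MengZhang}.
Assertion~(ii) is Lemma~\ref{lemma:real-closed}.

Let $k$ have characteristic $p>0$, and let $k_0$ be the algebraic closure of $\FF_p$ in~$k$.
If $k_0$ is infinite, then $\Aut(\PP^1)$ contains arbitrarily large simple groups $\PSL_2(\FF_q)$, and so $\delta(k)=1$.

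Suppose that $k_0$ is finite. The automorphism group of a smooth projective curve of positive genus has an abelian subgroup of
finite index. For an element of $\PGL_2(k)$ of finite order coprime to $p$, the ratio $\zeta$ of eigenvalues satisfies
$\zeta+\zeta^{-1}\in k_0$, and thus the orders of such elements are bounded. By Dickson's classification
(see for instance~\cite{Faber}), a finite subgroup of $\PGL_2(k)$ is either cyclic, or dihedral, or of order at most $60$,
or isomorphic to $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$, or has a normal abelian $p$-subgroup with a cyclic complement of
order coprime to~$p$. In our case both $q$ and the order of this complement are bounded.
Hence $\PGL_2(k)$ is Jordan, and $\delta(k)\ge 2$.
If moreover $k$ is infinite, then it contains $\FF_p[t]$. So $\Aut(\PP^2)$ is not Jordan by Lemma~\ref{lemma:unipotent},
and $\delta(k)=2$.

Finally, suppose that $k$ is finite. By a theorem of A.\,Zaitsev, the group $\Bir(S)$ is Jordan for every surface $S$ over $k$;
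see~\cite[\S1.15 and Corollary~1.16]{Yasinsky}. Thus $\delta(k)\ge 3$. Let $u$ be a coordinate on $\PP^1$, and let $f$ be an
irreducible quadratic polynomial over~$k$. The function $t=1/f(u)$ is regular at all $k$-points of~$\PP^1$.
Therefore, the group from Lemma~\ref{lemma:unipotent} acts faithfully on $\PP^1\times\PP^2$ by birational permutations,
and $\delta(k)=3$.
\end{proof}

\end{document}
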